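\documentclass[12pt,oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{warning}[theorem]{Warning}

\newcommand{\df}[1]{\textbf{\textit{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}^2}
\newcommand{\harm}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\orth}{\mathrm{O}_3}
\newcommand{\sorth}{\mathrm{SO}_3}
\newcommand{\stief}{\mathrm{V}}
\newcommand{\pstief}{\mathrm{PsV}}
\newcommand{\gr}{\mathrm{G}}
\newcommand{\pgr}{\mathrm{PsG}}
\newcommand{\ogr}{\widetilde{\mathrm{G}}}
\newcommand{\pogr}{\mathrm{Ps}\widetilde{\mathrm{G}}}
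\DeclareMathOperator{\homeo}{Homeo}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\bend}{bend}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\begin{center}
{\Large Straightening Pseudocircle Arrangements\\[3pt] by Harmonic Extension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We give a short proof of Dobbins's theorem that the space of spanning weighted pseudocircle arrangements strongly and equivariantly deformation retracts to the rank 3 Stiefel manifold, for any finite number of elements and in the direct limit. An arrangement is first redrawn with convex faces, and harmonic extension turns the redrawing into a single homeomorphism of the sphere, which varies continuously even when faces collapse. Vanishing weights are handled separately, by a threshold. The same tools show that pseudolinear realization spaces of rank 3 oriented matroids are contractible.
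\end{abstract}

\noindent Math Subject Classification (2020) \ \ 52C40 \ \ 52C30 \ \ 14M15 \ \ 31A15

\section{Introduction}

A spanning sequence of vectors in $\R^3$ cuts the unit sphere along great circles, and the resulting pattern of cells is an oriented matroid of rank 3. Some rank 3 oriented matroids do not come from great circles, but all of them come from pseudocircles, which are Jordan curves that cross one another as great circles do \cite{FL}. Dobbins \cite{D} gave each pseudocircle a weight, playing the part of the length of a vector, and so enlarged the Stiefel manifold $\stief_{3,n}$ to a space $\pstief_{3,n}$. His main theorem is that $\pstief_{3,n}$ strongly and $\orth$-equivariantly deformation retracts to $\stief_{3,n}$. He also showed that the realizations of one oriented matroid by pseudocircles form a contractible space modulo $\orth$, which is far from true for vectors \cite{Mn}. The main theorem provides a classifying space for rank 3 vector bundles, and it is one half of his later proof that Grassmannians and MacPhersonians are homotopy equivalent in rank 3 \cite{Dmac}. We reprove both results; see Theorems \ref{thm-real} and \ref{thm-main}.

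To our knowledge, the only earlier proof of the main theorem is the original one, which we describe from its arXiv version. It makes the curves polygonal and antipodally symmetric one at a time, by isotopies assembled from conformal maps, and then removes the corners. Since any weight may vanish, no single order of the curves will do, and the construction is a recursion over all non-repeating sequences of indices, with three families of intermediate spaces. Curvature flow is not a shortcut, because it can bring all the curves through one point \cite{Dflow}.

Our proof avoids this recursion, and rests on three observations. First, a map from the curves of an arrangement onto a drawing with convex faces extends harmonically to a homeomorphism of the sphere. The Dirichlet problem is uniformly well behaved on all Jordan domains, so collapsing faces need no separate analysis (Lemma~\ref{lem-extend}). Second, a polygonal drawing of the whole arrangement is determined by the times at which each curve visits its vertices, and the drawing is made symmetric by averaging these times (Subsection~\ref{sec-redraw}). Third, the weighted theorem follows formally from an unweighted one (Claim~\ref{claim-weights}), so all the geometry is done with a fixed list of curves, none of which can vanish.

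Several ideas are taken from \cite{D}: the use of Kneser's theorem with an equivariant frame, the polygonal normal form, the sliding move of Claim~\ref{claim-slide}, the final polar decomposition, and the patching of deformations by stopping them early while preserving the bases through one element. The move of Claim~\ref{claim-zigzag} is a variant of another of his, for which we give a short order-theoretic proof. No result of \cite{D} is assumed. Moving a drawing by interpolating the data that determine it is the idea of Floater and Gotsman \cite{FG}, building on Tutte \cite{T}; see also \cite{L}. Canonical parameterizations of curves go back at least to Morse \cite{Mo}. They also appear in \cite{Dmac}, along with convergence of maps on varying domains and a study of collapsing faces by conformal maps.

\section{Main definitions}

\subsection{Basic notation}

We write $\sph$ for the unit sphere in $\R^3$, $\dist$ for Euclidean distance, and $\homeo(\sph)$ for the homeomorphism group with the uniform topology. The shortest geodesic from $a$ to $b$ is $[a,b]$, and $[a,p,b]$ is $[a,p]$ followed by $[p,b]$. We let $s^+=\max(s,0)$. A superscript $k$ indexes a sequence. To prove that a sequence converges to a given limit, it is enough to find such a subsequence within every subsequence, so we pass to subsequences freely.

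\subsection{Pseudocircle arrangements}

A \df{pseudocircle} is a directed Jordan curve in $\sph$. Its positive side is the one on its left, and homeomorphisms act by moving the curve together with its positive side. We use the Fr\'echet metric, so $S^k\to S$ means that the curves have direction-preserving parameterizations that converge uniformly. In that case, if $x^k\to x\notin S$, then $x^k$ is eventually on the side of $S^k$ with the same sign as the side of $S$ containing $x$, by winding numbers. An equation $S_i=S_j$ refers only to the underlying sets.

An \df{arrangement} is a finite family $A=(S_j)$ of pseudocircles such that any two are equal or meet in exactly two points, where they cross, and in the latter case every curve of the family contains both points or separates them. Two such points are \df{opposite vertices}, written $v,\bar v$. Note that $v$ determines $\bar v$. We let $\Gamma(A)=\bigcup S_j$ and $A_m=(S_1,\dots,S_m)$.

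An arrangement is \df{spanning} when $\bigcap S_j=\emptyset$, \df{linear} when its curves are great circles, and \df{symmetric} when its curves are invariant under $x\mapsto -x$. A \df{basis} is a spanning triple. In a spanning arrangement each $S_i$ belongs to a basis: take $S_j\ne S_i$, and then a curve that misses a point of $S_i\cap S_j$.

For a spanning arrangement, record at each point its sign $+$, $0$, or $-$ with respect to each curve. It is a basic fact that the non-empty sets of points with given signs are the open cells of a regular cell decomposition of $\sph$, and that the closure of a cell is obtained by allowing its signs to become $0$ \cite[Section 5.1]{OM}. A \df{face} is an open 2-cell. For a basis, the decomposition is that of an octahedron.

\begin{observation}\label{obs-interlace}
Two different pairs of opposite vertices on one curve interlace, since a second curve through one pair separates the other pair.
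\end{observation}

\begin{observation}\label{obs-face}
Let $F$ be a face of a spanning subfamily $A'$ of $A$. Opposite vertices of $A$ are separated by some curve of $A'$, so two different curves of $A$ meet at most once in $\overline F$. A curve of $A$ that enters $F$ meets $\overline F$ in a single arc, which is a closed edge of $A'$ with that curve added. The two ends of this arc therefore lie on no common curve of $A'$.
\end{observation}

\begin{observation}\label{obs-symmetric}
The antipodal map exchanges the sides of a symmetric pseudocircle, by Brouwer's fixed point theorem. Hence symmetric pseudocircles form an arrangement as soon as any two different ones meet in exactly one antipodal pair.
\end{observation}

We call $A$ \df{convex} when $S_1,S_2,S_3$ is a basis of great circles and every closed face is a convex spherical polygon whose sides are exactly its edges.

\begin{observation}\label{obs-convex}
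If $A_{m-1}$ is convex and $S_m$ is geodesic in each of its faces, then $A_m$ is convex. Indeed, a chord cuts a convex polygon into two convex polygons, and a new vertex appears on a face only as an end of such a chord.
\end{observation}

\subsection{Pseudolinear Grassmannians}

A \df{weighted pseudocircle} is either a pair $(w,S)$ with $w>0$, or the element $0$, which has weight $0$ and no curve. Distance is the Fr\'echet distance between the scaled curves $wS\subset\R^3$. Thus a sequence converges when its weights converge and, if the limiting weight is positive, its curves converge as well. The \df{pseudolinear Stiefel manifold} $\pstief_{3,n}$ is the space of $n$-tuples of weighted pseudocircles whose curves form a spanning arrangement.

A vector $a\neq 0$ is identified with the great circle $a^\perp\cap\sph$, with weight $\|a\|$ and positive side toward $a$. The linear members of $\pstief_{3,n}$ are then the $n\times 3$ matrices of rank 3, and the \df{Stiefel manifold} $\stief_{3,n}$ consists of those with orthonormal columns. The quotients of $\stief_{3,n}\subset\pstief_{3,n}$ by $\orth$ are $\gr_{3,n}\subset\pgr_{3,n}$, and the quotients by $\sorth$ are $\ogr_{3,n}\subset\pogr_{3,n}$. For $n=\infty$ we take direct limits under appending zeros.

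An arrangement \df{realizes} the oriented matroid whose non-zero covectors are the sign vectors of its cells. The orientations of its bases select one of the two chirotopes of that oriented matroid.

\section{Rank 3}

Both of the following theorems are due to Dobbins \cite{D}. The second is the main one, and the first will come as a by-product of the tools.

\begin{theorem}\label{thm-real}
The realizations of a rank 3 oriented matroid form a contractible subspace of $\pgr_{3,n}$, and those of a rank 3 chirotope form a contractible subspace of $\pogr_{3,n}$.
\end{theorem}

\begin{theorem}\label{thm-main}
For $3\le n\le\infty$, there is an $\orth$-equivariant strong deformation retraction of $\pstief_{3,n}$ onto $\stief_{3,n}$. It induces strong deformation retractions of $\pgr_{3,n}$ onto $\gr_{3,n}$ and of $\pogr_{3,n}$ onto $\ogr_{3,n}$.
\end{theorem}

There are no weights until Subsubsection \ref{sec-weights}. Fix a finite $n\geq 3$, and let $U$ be the space of arrangements $(S_1,\dots,S_n)$ in which $S_1,S_2,S_3$ is a basis.

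\subsection{Tools}

Besides elementary plane topology and potential theory, we use three classical theorems.

\begin{theorem}[Kneser \cite{K}; see also \cite{Fr}]\label{thm-kneser}
There is a strong deformation retraction $\kappa_t$ of $\homeo(\sph)$ onto $\orth$.
\end{theorem}

\begin{theorem}[Rad\'o--Kneser--Choquet; see {\cite[Chapter 3]{Du}}]\label{thm-rkc}
Let $F$ be a Jordan domain and $P$ a bounded convex domain in the plane. The harmonic extension of a homeomorphism $\partial F\to\partial P$ is a homeomorphism $\overline F\to\overline P$.
\end{theorem}

\begin{theorem}[Beurling; see {\cite[Section III.9]{GM}}]\label{thm-beurling}
There is an absolute constant $C$ such that for every Jordan domain $F\subset\sph$, $z\in F$, and $r>0$, the harmonic measure from $z$ of $\{x\in\partial F:\|x-z\|\ge r\}$ is at most $C\sqrt{\dist(z,\partial F)/r}$.
\end{theorem}

The last statement is the usual planar estimate, after stereographic projection from $-z$. We begin with the behavior of vertices and the choice of a frame.

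\begin{lemma}\label{lem-vertex}
Let $A^k\to A$ in $U$. If opposite vertices $v^k,\bar v^k$ of $A^k$ converge, then their limits are different. In particular, if $S_i\ne S_j$, then the two points of $S_i^k\cap S_j^k$ converge to the two points of $S_i\cap S_j$.
\end{lemma}

\begin{proof}
Suppose both limits are $v$, and take $S_l$ missing $v$. Eventually $v^k$ and $\bar v^k$ are strictly on the same side of $S_l^k$, contrary to the definition of an arrangement. The second statement follows by compactness.
\end{proof}

\begin{lemma}\label{lem-frame}
There is a continuous map $R:U\to\orth$ with $R(QA)=QR(A)$ for $Q\in\orth$. On $U_0=R^{-1}(\id)$ there is a continuous choice of a linear basis $\lin(A)$, with the same orientation as $A_3$, such that $\lin(A)=A_3$ whenever $A_3$ is linear.
\end{lemma}

\begin{proof}
We may assume $n=3$. Let $p_l$ be the vertex on the positive side of $S_l$. The orientation $\sigma$ is $+1$ if $S_1$ runs from $p_2$ to $p_3$ along the all-positive face, and is $-1$ otherwise. These vary continuously by Lemma \ref{lem-vertex}. Three points of a sphere are never collinear, so the Gram--Schmidt process turns $p_2-p_1,p_3-p_1$ into orthonormal vectors $u_1,u_2$. Let $R$ have columns $u_1,u_2,\sigma u_1\times u_2$. This is equivariant, and $\sigma=1$ on $U_0$.

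The linear members of $U_0$ form a closed set with one point in each orbit of linear bases. The Gram matrix of the unit normals identifies this set with the positive definite matrices with unit diagonal. These form an open convex subset of $\R^3$, which is homeomorphic to $\R^3$. Tietze's theorem therefore gives a retraction $\lin$ of $U_0$ onto its linear members.
\end{proof}

Let $\Gamma$ be a pseudocircle or the union of a spanning arrangement. For a continuous map $g:\Gamma\to\R^d$, let $\harm g$ be the continuous extension to $\sph$ that is harmonic off $\Gamma$. For maps $g^k$ on such sets $\Gamma^k$, we write $g^k\to g$ when $\Gamma^k\to\Gamma$ in Hausdorff distance and $g^k(x^k)\to g(x)$ whenever $x^k\in\Gamma^k$ and $x^k\to x$.

\begin{lemma}\label{lem-dirichlet}
If $g^k\to g$, then $\harm g^k\to\harm g$ uniformly.
\end{lemma}

\begin{proof}
We must show that $\harm g^k(z^k)\to\harm g(z)$ when $z^k\to z$. The $g^k$ are uniformly bounded, by compactness. Suppose $z\in\Gamma$. Given $\eps>0$, there is $r>0$ such that for large $k$ the map $g^k$ is within $\eps$ of $g(z)$ at all points of $\Gamma^k$ within $r$ of $z^k$. Since $\dist(z^k,\Gamma^k)\to0$, the harmonic measure from $z^k$ of the other points tends to $0$ by Theorem \ref{thm-beurling}. This settles the case $z\in\Gamma$.

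Off $\Gamma$, a subsequence of the $\harm g^k$ converges locally uniformly to a harmonic map. By the first case and a diagonal argument, this map has boundary values $g$, so it is $\harm g$.
\end{proof}

This lemma gives canonical homeomorphisms, and also canonical parameterizations.

\begin{lemma}\label{lem-extend}
Let $A,B\in U$ with $B$ convex, and let $f:\Gamma(A)\to\Gamma(B)$ be the restriction of a homeomorphism of $\sph$ carrying $A$ to $B$. Among such homeomorphisms one can choose an extension $\hat f$ of $f$ so that $\widehat{\id}=\id$, and so that $\hat f^k\to\hat f$ whenever $A^k\to A$, $B^k\to B$, and $f^k\to f$.
\end{lemma}

\begin{proof}
Let $x_1,x_2,x_3$ be the inner products of $x\in\sph$ with the unit normals of the first three curves of $B$, and let $\pr(x)=(x_1,x_2,x_3)/(|x_1|+|x_2|+|x_3|)$. This is a homeomorphism onto the surface of an octahedron, and it takes each face of $B$ to a flat convex polygon. Let
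\[ \hat f=\bigl(\harm(\pr|_{\Gamma(B)})\bigr)^{-1}\circ\harm(\pr\circ f). \]
Both harmonic extensions are homeomorphisms onto the octahedron, by Theorem \ref{thm-rkc} applied to each face, and both vary continuously by Lemma \ref{lem-dirichlet}.
\end{proof}

For a pseudocircle $S$, define a probability measure $\mu_S$ on $S$ by letting $\int g\,d\mu_S$ be the mean value of $\harm g$ over $\sph$. Harmonic measure on a Jordan curve has no atoms and is positive on every arc, so the same holds for $\mu_S$. A \df{natural parameterization} of $S$ is a homeomorphism $\R/\Z\to S$, in either direction, that takes Lebesgue measure to $\mu_S$. It is unique up to an isometry of $\R/\Z$. On a great circle it has constant speed, by symmetry.

\begin{lemma}\label{lem-param}
If $S^k\to S$, then each natural parameterization $\gamma$ of $S$ is a uniform limit of natural parameterizations of the $S^k$.
\end{lemma}

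\begin{proof}
Take any parameterizations $\beta^k\to\gamma$. For continuous $g:\R/\Z\to\R$ we have $g\circ(\beta^k)^{-1}\to g\circ\gamma^{-1}$. By Lemma \ref{lem-dirichlet}, the pullbacks of $\mu_{S^k}$ by $\beta^k$ converge weakly to Lebesgue measure. Their distribution functions $G^k$ are then homeomorphisms converging uniformly to the identity, and we take $\beta^k\circ(G^k)^{-1}$.
\end{proof}

\subsection{Redrawing}\label{sec-redraw}

For $A\in U_0$ and $t\in[0,1]$ we define a polygonal copy $D_t(A)$ of $A$. Choose natural parameterizations $\gamma_j$ of the $S_j$, using the same one for equal curves, and regard them as periodic maps on $\R$. Suppose $\gamma_j$ visits a vertex at time $\tau$, and the opposite vertex at time $\bar\tau\in(\tau,\tau+1)$. Reschedule the first visit for the time
\begin{equation}\label{eq-time}
\tau_t=\tau+\tfrac t2\left(\bar\tau-\tau-\tfrac12\right).
\end{equation}
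By Observation \ref{obs-interlace}, $\bar\tau$ increases with $\tau$, so the visits stay in order. A piecewise linear change of time therefore turns $\gamma_j$ into a parameterization $\gamma_{j,t}$ that follows the new schedule, with $\gamma_{j,0}=\gamma_j$. For $t=1$, opposite vertices are visited half a period apart.

Now define $d_t:\Gamma(A)\to\sph$. Send the six vertices of $A_3$ to the vertices of $\lin(A)$ with the same signs. Then treat $S_1,\dots,S_n$ in turn, skipping repeated curves. The \df{nodes} of $S_j$ are the finitely many points where $d_t$ is already defined when $S_j$ is treated. Extend $d_t$ so that $d_t\circ\gamma_{j,t}$ runs at constant speed along the shortest geodesic from each node's image to the next. The result does not depend on the choice of the $\gamma_j$, since \eqref{eq-time} commutes with translations and reflections of time.

\begin{lemma}\label{lem-draw}
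The map $d_t$ extends to an orientation-preserving homeomorphism of $\sph$. This carries $A$ to a convex arrangement $D_t(A)$, in which each curve after the third is geodesic in the faces of its predecessors. The arrangement $D_1(A)$ is symmetric. If $A$ is linear, then $d_t=\id$.
\end{lemma}

\begin{proof}
The first two statements hold for $A_3$; assume them for $A_{j-1}$, and let $S_j$ be a new curve. By Observation \ref{obs-face}, the arcs of $S_j$ between consecutive nodes cross distinct faces of $A_{j-1}$, and the ends of each arc lie on no common edge. So each arc is sent to a chord through the interior of the corresponding convex polygon. We extend over the new faces by the Schoenflies theorem and apply Observation \ref{obs-convex}.

For $t=1$, the nodes of a curve come in opposite pairs, half a period apart. If $d_1$ sends these pairs to antipodal pairs, then $d_1\gamma_{j,1}(\tau+\frac12)=-d_1\gamma_{j,1}(\tau)$ for all $\tau$, so $d_1$ sends all opposite vertices on $S_j$ to antipodal pairs. Symmetry follows by induction. If $A$ is linear, then $\lin(A)=A_3$, and $\gamma_{j,t}=\gamma_j$ is already a geodesic of constant speed.
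\end{proof}

\begin{lemma}\label{lem-continuous}
If $A^k\to A$ in $U_0$ and $t_k\to t$, then $D_{t_k}(A^k)\to D_t(A)$ and $d_0^k\to d_0$.
\end{lemma}

\begin{proof}
We may assume that the same pairs of curves are equal in every $A^k$, and that $\gamma_j^k\to\gamma_j$ by Lemma \ref{lem-param}. Let $c_j^k=d_{t_k}^k\circ\gamma_{j,t_k}^k$ and $c_j=d_t\circ\gamma_{j,t}$. We show by induction on $j$ that $c_j^k\to c_j$ uniformly. This gives the first statement, and with $t_k=0$ it gives the second. If $S_j^k$ repeats an earlier curve, there is nothing to prove. Otherwise, we may assume that the times at which $c^k_j$ is at a node are constant in number and converge. Since the paths are shortest geodesics of constant speed between nodes, two facts suffice.

\emph{Every node time of $c_j$ is a limit of node times of $c_j^k$.} Here a repeated curve $S_j$ has the nodes of its first occurrence. In any case, a node is a crossing with some $S_i\ne S_j$ where $i<j$ or $i\le3$. By Lemma \ref{lem-vertex}, this node and its opposite are the limits of the two nodes $S_i^k\cap S_j^k$, and \eqref{eq-time} passes to the limit.

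\emph{If node times $s_j^k$ of $c_j^k$ tend to $s_j$, then $c_j^k(s_j^k)\to c_j(s_j)$.} For $j\le3$, this is the continuity of $\lin$. For $j>3$, we may assume that the node $v^k$ lies on $S_i^k$ for a fixed $i<j$, where it is visited at times $s_i^k\to s_i$. By induction,
\[ c_j^k(s_j^k)=c_i^k(s_i^k)\to c_i(s_i). \]
We may also assume $v^k\to v$ and $\bar v^k\to v'$. Since $v\ne v'$ by Lemma \ref{lem-vertex}, the time $s_j$ is computed by \eqref{eq-time} from the times at which $\gamma_j$ visits $v$ and $v'$, and $s_i$ is computed in the same way from $\gamma_i$. If $S_i=S_j$, then $\gamma_i=\gamma_j$ and $c_i=c_j$, and $s_i=s_j$ in $\R/\Z$. If $S_i\ne S_j$, then $v$ is a vertex and $v'=\bar v$, so $c_i(s_i)=d_t(v)=c_j(s_j)$.
\end{proof}

\begin{warning}
We do not claim that $d_t^k\to d_t$ for $t>0$. In fact, no continuous family of homeomorphisms $f_A$ makes every $A\in U$ symmetric when $n=4$. If $A$ is linear with $S_4=S_1$, then $S_4$ can be perturbed to cross $S_1$ at any points $x,y$ of two opposite open edges, which would force $f_A(y)=-f_A(x)$ for all such $x,y$. This is why we symmetrize by redrawing.
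\end{warning}

\subsection{Topology of pseudolinear realization spaces}

\begin{proof}[Proof of Theorem \ref{thm-real}]
Discard the loops and relabel so that $1,2,3$ is a basis. The weights range over a convex set independently of the curves, so we may ignore them. A realization exists by the Topological Representation Theorem \cite{FL}, so a convex realization $B$ exists by Lemma~\ref{lem-draw}. Represent each $\orth$-orbit of realizations by its member $A\in U_0$, which is a continuous choice by Lemma \ref{lem-frame}. Let $f_A$ map each closed edge of $A$ to the edge of $B$ with the same signs, matching the vertices and affinely in natural parameters. This extends face by face to a homeomorphism, and it varies continuously by Lemmas \ref{lem-vertex} and \ref{lem-param}. The path $\kappa_t(\hat f_A)^{-1}B$ leads through realizations from $A$ to the orbit of $B$, and so gives a contraction. Each $\orth$-orbit contains one $\sorth$-orbit for each of the two chirotopes, so their realization spaces are homeomorphic to the one just contracted.
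\end{proof}

\subsection{Deforming pseudocircle arrangements}

\subsubsection{Intermediate spaces}

For $3\le m\le n$, let $Z_m$ consist of the symmetric $A\in U$ such that $A_3$ is linear and each $S_j$ with $j>3$ is geodesic in the faces of $A_{\min(j-1,m)}$. For such $A$, the arrangements $A_3,\dots,A_m$ are convex by Observation \ref{obs-convex}. We will deform $U$ successively into $Z_n,Z_{n-1},\dots,Z_3$, and then into the linear arrangements.

Call a deformation within $U$ \df{admissible} when it is $\orth$-equivariant, fixes every linear arrangement, and never changes whether a given subfamily containing $S_1$ is spanning. The last condition holds in particular if the sets $S_1\cap S_j$ do not move.

\begin{claim}\label{claim-polygonal}
There is an admissible deformation of $U$ into $Z_n$.
\end{claim}

\begin{proof}
For $A\in U_0$, let $f=\hat d_0$ and $Q=\kappa_1(f)\in\orth$. First follow $(\kappa_t(f)^{-1}\circ f)A$ from $A$ to $Q^{-1}D_0(A)$, and then follow $Q^{-1}D_t(A)$. This is continuous by Lemmas \ref{lem-extend} and \ref{lem-continuous}. By Lemma \ref{lem-draw}, it passes only through homeomorphic images of $A$, ends in $Z_n$, and is constant if $A$ is linear. For general $A\in U$, apply $R(A)$ to the path of $R(A)^{-1}A$.
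\end{proof}

\subsubsection{The deformation from $Z_m$ to $Z_{m-1}$}

\begin{claim}\label{claim-slide}
For $m>3$, there is an admissible deformation of $Z_m$ into $Z_{m-1}$.
\end{claim}

\begin{proof}
Consider each face $F$ of $A_{m-1}$ that $S_m$ crosses, in an open chord $c$. A curve that crosses $c$ meets $\overline F$ in a path $[a,p,b]$, with $p\in c$ and with $a,b\in\partial F$ strictly on opposite sides of $c$. By Observation \ref{obs-face}, $[a,b]$ is a chord through $F$, so it crosses $c$ at a point $p_*$. Slide $p$ along $c$ to $p_*$ at constant speed, and leave all other parts of the curves stationary. This is equivariant, preserves symmetry, fixes linear arrangements and the sets $S_1\cap S_j$, and ends with all curves geodesic in the faces of $A_{m-1}$.

\emph{The curves remain an arrangement.} Equal curves move together, so by Observation~\ref{obs-symmetric} it suffices that two different curves keep their number of common points in $F$. A moving path always meets $c$ once. Any other stationary chord $e$ has $c$ strictly on one side, and then $[a,p]$ meets $e$ in $F$ exactly when $a$ is strictly on the other side, wherever $p$ is. The same holds for $[p,b]$.

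Now take two moving paths $[a,p,b]$ and $[a',p',b']$, with $a,a'$ on the same side of $c$. Order $c$ and the two arcs of $\partial F$ from one end of $c$ to the other, and let $\sigma_a,\sigma_p,\sigma_b\in\{1,0,-1\}$ compare $a,p,b$ with $a',p',b'$. These signs determine the number of common points in $F$. If $\sigma_a\sigma_b=-1$, the number is one for each value of $\sigma_p$. Suppose $\sigma_a\sigma_b\ne-1$. At the start, the paths meet at most once in $\overline F$, and cross if they meet in $F$. This forces $\sigma_p=\sign(\sigma_a+\sigma_b)\ne0$. At the end, they are two different chords, so the same conclusion holds. The signed distance from $p$ to $p'$ along $c$ is affine in time, so $\sigma_p$ never changes.

\emph{The motion is continuous.} Let $A^k\to A$ in $Z_m$, let the times converge, and let $j>m$. If $S_j^k$ always equals a curve of $A^k_{m-1}$, then neither it nor its limit moves. Otherwise we may assume it consists of a fixed number of paths $[a^k,p^k,b^k]$, one in each face that it crosses, where we put $p^k=p_*^k=a^k$ on stationary paths. We may assume that all these points converge. Each limit $P=[a,p,b]$ is a subarc of $S_j$ that has its ends on $\Gamma(A_{m-1})$ and crosses no curve of $A_{m-1}$. So either $P$ lies in a closed edge of $A_{m-1}$, or it is the whole arc in which $S_j$ crosses a face.

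If $P$ is geodesic, then it is stationary. Both $p$ and $\lim p_*^k$ lie in $[a,b]$, so the moved paths also converge to $[a,b]$. If $P$ is not geodesic, then its corner $p$ is a crossing with $S_m$ inside a face, and $\lim p^k_*\in[a,b]\cap S_m=\{p_*\}$. Again the moved paths have the required limit.
\end{proof}

\subsubsection{The deformation from $Z_3$ to linear arrangements}

\begin{claim}\label{claim-zigzag}
There is an admissible deformation of $Z_3$ into the linear arrangements.
\end{claim}

\begin{proof}
Let $x_1,x_2,x_3$ be the inner products with the unit normals of $S_1,S_2,S_3$. We work in the projective plane, with affine coordinates $(x,y)=(x_2/x_1,x_3/x_1)$, so $S_1$ is the line at infinity and $S_2,S_3$ are the axes. These coordinates vary continuously and equivariantly with $A$, and in them each curve will move independently of the others.

A curve through a vertex of $A_3$ is already a line, and stays fixed. Every other curve is a \df{zigzag}: a segment that joins the two axes in one quadrant, continued by two rays with opposite directions in the adjacent quadrants. By reflection in the axes, it is enough to move zigzags whose segment is in the first quadrant. Say the segment lies on the line
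\[ x\cos\psi+y\sin\psi=r \]
and the rays are normal to $(\cos\phi,\sin\phi)$, where $r>0$ and $0<\phi,\psi<\pi/2$. Then $r$ is the distance from the origin to the zigzag, which is a line exactly when $\Delta=\psi-\phi$ is zero. At time $t$, keep $r$ and $\phi$, and replace $\Delta$ by the nearest point $\Delta_t$ of $[-T,T]$, where $T=(1-t)\pi/2$. This fixes lines and points at infinity, and ends in lines.

\emph{The curves remain an arrangement.} By Observation \ref{obs-symmetric}, we need different curves to meet once in the projective plane. A zigzag is strictly monotone in $x$, in $y$, and in the polar angle, which sweeps out a half turn. So it meets each line through a vertex of $A_3$ once. Zigzags with segments in adjacent quadrants meet once, since one is an increasing graph and the other is decreasing. Zigzags with segments in opposite quadrants can meet only along their rays; they meet just at infinity if the slopes agree, and otherwise in exactly one of the other two quadrants.

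This leaves two different zigzags $L,L'$ with segments in, say, the first quadrant. Let $X=r/\cos\psi$ and $Y=r/\sin\psi$ be the intercepts of $L$, and consider the three numbers
\[ X'-X,\qquad Y-Y',\qquad \phi-\phi'. \]
The zigzags meet on a coordinate line when the corresponding number is zero, and inside a quadrant when the corresponding two numbers have equal sign. Write $L\preceq L'$ when all three are non-negative. Then $L,L'$ meet exactly once if and only if they are incomparable in this partial order. Since $\tan\psi=X/Y$, the relation $L\prec L'$ implies $\Delta<\Delta'$. Also, increasing $\Delta$ with $r,\phi$ fixed moves a zigzag up in the order. Now suppose $L_t\prec L'_t$ at time $t$. Then $-T\le\Delta_t<\Delta'_t\le T$, so $\Delta$ has not been decreased and $\Delta'$ has not been increased. Hence
\[ L\preceq L_t\prec L'_t\preceq L', \]
which is impossible for two curves of an arrangement.

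\emph{The motion is continuous.} This is clear except when zigzags $L^k$, say with segments in the first quadrant, converge to a line $L$ through a vertex of $A_3$. Then $L$ is at infinity, passes through the origin, or is $x=r$ or $y=r$ with $r>0$. The final line $L_1^k$ has the same $r$ and $\phi$ as $L^k$, so in each case $L_1^k\to L$. Each of the three corners of $L^k_t$, counting the one at infinity, lies on an edge of $A_3$, between the points where $L^k$ and $L_1^k$ cross that edge. So for any choice of times, its limit points lie in the intersection of $L$ with the closed edge. This intersection is a single point, unless $L$ contains the edge, and then the neighboring corners tend to the two ends of the edge. Either way the moved zigzags converge to $L$.
\end{proof}

\subsubsection{Changing the basis}

For a finite set $J\subset\mathbb N$, let $P_J$ be the space of spanning arrangements indexed by $J$.

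\begin{claim}\label{claim-unweighted}
For each $i\in J$, there is an equivariant strong deformation retraction $h^{J,i}$ of $P_J$ onto its linear members that never changes whether a given subfamily containing $S_i$ is spanning.
\end{claim}

\begin{proof}
Let $I_1,\dots,I_N$ be the triples in $J$ that contain $i$, and let $U_q\subseteq P_J$ be the set where $I_q$ is a basis. These sets cover $P_J$. After relabeling with $i$ first, Claims \ref{claim-polygonal}, \ref{claim-slide}, and \ref{claim-zigzag} give an admissible deformation $h^q$ of $U_q$ into the linear arrangements. The continuous invariant function
\[ \beta_q(A)=\min_{x\in\sph}\,\max_{j\in I_q}\,\dist(x,S_j) \]
is positive exactly on $U_q$. Let $s_q=(2\beta_q/\max_l\beta_l-1)^+$, and let
\[ h^{J,i}_t(A)=h^N_{ts_N(A)}\circ\dots\circ h^1_{ts_1(A)}(A), \]
omitting the factors with $s_q(A)=0$. This is defined because each factor preserves membership in every $U_q$. Throughout a neighborhood of a given $A$, the factors with $A\notin U_q$ are omitted and all the others are defined, so it is continuous. Finally, some $s_q(A)$ is $1$. At $t=1$ that factor produces a linear arrangement, which the later factors fix.
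\end{proof}

\subsubsection{Weights}\label{sec-weights}

A curve of small weight can disappear under a small perturbation, and so must not affect how the others move. We therefore ignore the curves whose weight is below a threshold. To avoid jumps, we let the threshold range over an interval, and run each resulting deformation for a time proportional to its share of the interval.

\begin{claim}\label{claim-weights}
For finite $n$, there is an equivariant strong deformation retraction of $\pstief_{3,n}$ onto its linear members, and these deformations commute with appending zeros.
\end{claim}

\begin{proof}
Let $\bend(S)$ be the Fr\'echet distance from $S$ to the set of great circles. For $A\in\pstief_{3,n}$ with weights $w_j$, let
\[ \delta=\max_j\,\min(w_j,\bend(S_j)),\qquad
\eta=\tfrac12\min_{x\in\sph}\,\max_j\,w_j\dist(x,S_j),\qquad
\eps=\min(\delta,\eta/3), \]
where terms with $w_j=0$ count as $0$. These functions are continuous and invariant, $\eta$ is positive, and $\eps$ vanishes exactly when $A$ is linear. Every point is missed by a curve of weight at least $\eta$, so the curves indexed by $K=\{j:w_j>2\eps\}$ are spanning.

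The first stage of the deformation leaves the curves alone and lowers the weights through $(w_j-2t\eps)^+$ to $w'_j=(w_j-2\eps)^+$. The second stage moves the curves indexed by $K$, with weights $w'_j$. It is constant if $A$ is linear. Otherwise, for $i\in J\subseteq\{1,\dots,n\}$, let
\[ \ell_J=\text{length of }\bigl\{\lambda\in[\eps,2\eps]: J=\{j:w_j>\lambda\}\bigr\},\qquad
s_{J,i}=\frac{\ell_Jw'_i}{\max_{I,\,l\in I}\ell_Iw'_l}. \]
These are continuous where $\eps>0$. Call $(J,i)$ \df{active} when $s_{J,i}>0$. The sets $J$ of active pairs are nested, and each active pair satisfies
\[ i\in K\subseteq J\subseteq\{j:w_j>\eps\}. \]
Fix an order of all pairs, independent of $n$, in which larger sets come first. To find the position at time $t$, start with the curves of $A$ and go through the active pairs in order. At $(J,i)$, discard the curves outside $J$ and apply $h^{J,i}$ for the time $ts_{J,i}$. At the end keep the curves indexed by $K$. Since $i\in K$ at every step, these curves remain spanning, so every step is defined. For $t=0$ they have not moved. For $t=1$ they are great circles, since some $s_{J,i}$ is $1$. The construction is equivariant and is unaffected by appending zeros.

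It remains to check continuity of the second stage. Let $A^k\to A$ and $t_k\to t$. We may assume that the $A^k$ are not linear and all have the same active pairs, with largest set $J_0$. For large $k$, the sets of these pairs contain $K(A)$. The new weights converge, so only the curves indexed by $K(A)$ need to converge at the end.

Suppose $A$ is not linear. The curves indexed by $J_0$ have limiting weights at least $\eps(A)>0$, so they converge. The times $t_ks_{J,i}(A^k)$ converge as well, and we apply the continuity of each $h^{J,i}$ in turn. A pair that is active for $A^k$ but not for $A$ runs for time $0$ in the limit, and discards only curves that are not used afterward. So the limit is the position of $A$ at time $t$.

Suppose $A$ is linear. Then $\eps(A^k)=\delta(A^k)$ for large $k$, and this tends to $0$. For $j\in J_0$ we have $w_j^k>\delta(A^k)$, and hence $\bend(S^k_j)\le\delta(A^k)$. Along a subsequence, the curves indexed by $J_0$ therefore converge to great circles, among which are all the curves of $A$. At each step the limit is thus a spanning linear arrangement, which $h^{J,i}$ fixes. So the positions converge to $A$.
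\end{proof}

\subsubsection{Orthonormalization}

\begin{proof}[Proof of Theorem \ref{thm-main}]
For finite $n$, Claim \ref{claim-weights} retracts $\pstief_{3,n}$ onto the $n\times3$ matrices $M$ of rank 3. Follow it by $M(M^{\mathsf T}M)^{-t/2}$, which is an equivariant strong deformation retraction of these matrices onto $\stief_{3,n}$. Both deformations commute with appending zeros, so they also define a deformation for $n=\infty$. The product with $[0,1]$ commutes with direct limits and with quotients. Hence this deformation is continuous, and for every $n\le\infty$ the deformation descends to the quotients by $\orth$ and $\sorth$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{OM}
A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, and G.~M. Ziegler.
\emph{Oriented Matroids}. Cambridge University Press, second edition, 1999.

\bibitem{D}
M.~G. Dobbins. Grassmannians and pseudosphere arrangements.
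\emph{J. \'Ec. polytech. Math.}, 8:1225--1274, 2021. arXiv:1712.09654.

\bibitem{Dflow}
M.~G. Dobbins. Continuous dependence of curvature flow on initial conditions. arXiv:2106.08907, 2021.

\bibitem{Dmac}
M.~G. Dobbins. Homotopy equivalence of Grassmannians and MacPhersonians in rank 3. arXiv:2504.01180, 2025.

\bibitem{Du}
P.~Duren. \emph{Harmonic Mappings in the Plane}. Cambridge University Press, 2004.

\bibitem{FG}
M.~S. Floater and C.~Gotsman. How to morph tilings injectively.
\emph{J. Comput. Appl. Math.}, 101:117--129, 1999.

\bibitem{FL}
J.~Folkman and J.~Lawrence. Oriented matroids.
\emph{J. Combin. Theory Ser. B}, 25:199--236, 1978.

\bibitem{Fr}
B.~Friberg. A topological proof of a theorem of Kneser.
\emph{Proc. Amer. Math. Soc.}, 39:421--426, 1973.

\bibitem{GM}
J.~B. Garnett and D.~E. Marshall. \emph{Harmonic Measure}. Cambridge University Press, 2005.

\bibitem{K}
H.~Kneser. Die Deformationss\"atze der einfach zusammenh\"angenden Fl\"achen.
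\emph{Math. Z.}, 25:362--372, 1926.

\bibitem{L}
Y.~Luo. Spaces of geodesic triangulations of surfaces. arXiv:1910.03070, 2019.

\bibitem{Mn}
N.~E. Mn\"ev. The universality theorems on the classification problem of configuration varieties and convex polytopes varieties.
In \emph{Topology and Geometry: Rohlin Seminar}, Lecture Notes in Math. 1346, pages 527--543. Springer, 1988.

\bibitem{Mo}
M.~Morse. A special parameterization of curves.
\emph{Bull. Amer. Math. Soc.}, 42:915--922, 1936.

\bibitem{T}
W.~T. Tutte. How to draw a graph.
\emph{Proc. London Math. Soc. (3)}, 13:743--767, 1963.

\end{thebibliography}

\end{document}
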